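\documentclass[reqno,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\bE}{\mathbf E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ps}[2]{\langle #1,#2\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

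\title{Collective oscillations in renormalised\\
FitzHugh--Nagumo SPDEs in three space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove that a class of FitzHugh--Nagumo type SPDE--ODE systems on $\R^3$, in
which diffusion and space-time white noise act on the voltage only, admits global
renormalised solutions whose law is periodic in time. The voltage averaged over a
large region oscillates forever, with an amplitude close to that of the
deterministic limit cycle. For the corresponding nearest-neighbour networks on
$\Z^d$, we classify the translation-invariant periodic laws, and show that
collective oscillations are possible if and only if $d\ge3$. With several gating
variables, every trigonometric polynomial arises, up to a factor, as the
macroscopic voltage. The proofs rest on a hidden Gibbs structure, and on a
renormalisation argument in which Gaussian domination replaces pathwise a priori
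bounds.
\end{abstract}

\noindent{\small 2020 \textit{Mathematical Subject Classification.} 60H17, 82C26
(primary), 35K57, 60K35, 81T08 (secondary).}

\section{Introduction}

Noisy neural tissue is commonly modelled by a diffusing voltage $u$ which
interacts, at each point of space, with non-diffusing gating variables $v$:
\begin{equation}\label{eq:general}
 \partial_t u=\Delta u+F_1(u,v)+\sqrt2\,\xi\;,\qquad
 \partial_t v=F_2(u,v)\;.
\end{equation}
Here $\xi$ is space-time white noise. In the FitzHugh--Nagumo
model~\cite{Fi,NAY} and its variants, $F_1$ is cubic and $F_2$ is linear. In
dimension $d\ge2$ the voltage is a distribution, and the equation has to be
renormalised. Berglund and Kuehn~\cite{BK,BKc} extended Hairer's regularity
structures~\cite{Ha} in order to solve such systems for $d=2,3$, on a torus and
up to a possible blow-up time. Without gating variables one obtains the
$\Phi^4_3$ equation, which can now be solved on all of $\R^3$~\cite{GH,DHYZ}, but
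whose reaction term has no oscillatory regime.

A central reason for studying large populations of neurons is to understand
their rhythms. A single noisy oscillator eventually forgets its phase, and so
does a finite population. The question is whether an infinite medium with local
coupling and independent noise can keep its phase forever. In mathematical terms,
can the autonomous system~\eqref{eq:general} have a solution whose \emph{law} is
periodic in time without being stationary?

For mean-field coupling, periodic laws were found by Scheutzow~\cite{Sch}, and in
the FitzHugh--Nagumo case by Lu\c con and Poquet~\cite{LP1,LP2}. For local
coupling, physical arguments and simulations predict that collective oscillations
survive weak noise when $d\ge3$, and not when $d\le2$~\cite{BGHJM,GMSB,RPJ,WVKL}.
Rigorous results are scarce. The closest one is due to Maes and
Shlosman~\cite{MS}. They added a uniform rotation to the Langevin dynamics of the
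XY model on $\Z^3$; the rotation commutes with that dynamics, and therefore turns
the magnetised Gibbs states into periodic laws. Discretised versions, with
interactions of infinite range, were built in~\cite{JKu,JKo}. To our knowledge,
no periodic law has been constructed for a locally coupled system of the
form~\eqref{eq:general}, even on a lattice.

In this work we construct such laws for the system
\begin{equation}\label{eq:FHN}
 \partial_t u=\Delta u+\mu u-\lambda(u^2+v^2)u-\omega v+\sqrt2\,\xi\;,\qquad
 \partial_t v=\omega u
\end{equation}
on $\R^3$, which belongs to the cubic class of~\cite{BK}. We also prove the
predicted dependence on the dimension for its lattice version. The starting point
is that~\eqref{eq:FHN}, although it has no rotation symmetry, is the sum of two
dynamics which both act simply on the Gibbs states of the energy
\begin{equation}\label{eq:energy}
 H(\Phi)=\int\Bigl(\frac12|\nabla u|^2+\frac12|\nabla v|^2
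 +\frac\lambda4|\Phi|^4-\frac\mu2|\Phi|^2\Bigr)\dd x\;,\qquad\Phi=(u,v)\;.
\end{equation}
The first is the Langevin dynamics for $u$ at frozen $v$, which preserves every
Gibbs state. The second is the rotation of $(u,v)$ at speed $\omega$, which maps
Gibbs states to Gibbs states. The term $|\nabla v|^2$ leaves no trace in the
equation, because $H$ is only differentiated with respect to $u$. Hence the
mechanism of~\cite{MS} is at work, although the two dynamics do not commute and
$v$ is neither coupled to its neighbours nor driven by noise. For a single
oscillator, this decomposition is classical in the theory of
canonical-dissipative systems~\cite{ES}.

The continuum limit is the hard part. The variable $v$ is now as rough as $u$,
and its equation does not smooth it, whereas~\cite{BK} requires $v$ to be
initially of class $\cC^\gamma$ with $\gamma>1$. We therefore proceed differently.
We analyse the Gibbs measure by stochastic localisation~\cite{El}, in the form of
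the Polchinski flow used in~\cite{BD,BBD}, and we truncate the flow at second
order, in the spirit of~\cite{Du,GM}. Two ingredients are specific to our
approach. First, all large-field estimates are obtained from the Gaussian
domination of Fr\"ohlich, Simon and Spencer~\cite{FSS}, which holds at all
temperatures and in all volumes. Second, we reveal $v$ slightly faster than $u$.
This allows us to control the nonlinearity by the Dirichlet form of the voltage
alone. The outcome is a weak solution of the type introduced by Gon\c calves and
Jara for the KPZ equation~\cite{GJ}.

Section~\ref{sec:res} states the results and their limitations.
Section~\ref{sec:lat} treats the lattice system, Section~\ref{sec:ren} contains
the renormalisation estimates, and Section~\ref{sec:proof} concludes the proofs.
Three technical lemmas are proved in the appendices.

\medskip\noindent
\textbf{Notations:} On a lattice of mesh $\eps$, $\Delta$ is the
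nearest-neighbour Laplacian and $\int$ means $\eps^d\sum$. Scalar products, norms
$\|\cdot\|_{L^p}$, kernels, convolutions and cylindrical Wiener processes refer
to this measure. So does the gradient $D$ of a function of $\Phi$, whose
$u$-component is $D_u$. We write $u(f)=\ps uf$, and $\nu(F)$ for the integral of
$F$ under $\nu$. For a random field $g$ we set
$\|g\|_q=\sup_x(\E|g(x)|^q)^{1/q}$. The symbol $\lesssim$ denotes an inequality
up to a constant, and $C$ a constant that may change from line to line.

\section{Results}\label{sec:res}

\subsection{The renormalised equation on $\R^3$}

Let $\lambda>0$ and $\omega\ne0$. Without noise, \eqref{eq:FHN} has a Hopf
bifurcation at $\mu=0$, which creates the limit cycle
$\sqrt{\mu/\lambda}\,(\cos\omega t,\sin\omega t)$. To give a meaning to the noisy
equation, take a smooth even function $\varrho\ge0$ on $\R^3$, of integral $1$
and supported in the unit ball. Let $\varrho_\delta=\delta^{-3}\varrho(\cdot/\delta)$
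and $G(x)=e^{-|x|}/(4\pi|x|)$, and set
\begin{equation}\label{eq:cdelta}
\begin{split}
 c_\delta&=4\lambda\,(\varrho_\delta*\varrho_\delta*G)(0)
 -8\lambda^2\int(\varrho_\delta*G)^3\;,\\
 \cN_\delta(\Phi)&=\bigl(\lambda|\varrho_\delta*\Phi|^2-\mu-c_\delta\bigr)\,
 \varrho_\delta*u\;.
\end{split}
\end{equation}
The two terms in $c_\delta$ diverge like $\delta^{-1}$ and $\log\delta^{-1}$.

\begin{definition}\label{def:sol}
A \emph{renormalised solution} of~\eqref{eq:FHN} consists of a filtered
probability space carrying a cylindrical Wiener process $W$ on $L^2(\R^3)$ and a
continuous adapted distribution-valued process $\Phi=(u,v)$, such that for all
$t\ge0$, $f\in C_c^\infty(\R^3)$ and all $\varrho$ as above,
\begin{align*}
 u_t(f)&=u_0(f)+\int_0^t\bigl[u_r(\Delta f)-\omega v_r(f)\bigr]\dd r
 -\lim_{\delta\to0}\int_0^t\ps{\cN_\delta(\Phi_r)}f\dd r+\sqrt2\,W_t(f)\;,\\
 v_t(f)&=v_0(f)+\omega\int_0^tu_r(f)\dd r\;,
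\end{align*}
where the limit is in probability.
\end{definition}

We construct solutions as limits of the networks
\begin{equation}\label{eq:lat}
 \mathrm du=\bigl[\Delta u+au-\lambda(u^2+v^2)u-\omega v\bigr]\dd t
 +\sqrt2\dd W\;,\qquad \mathrm dv=\omega u\dd t
\end{equation}
on $\eps\Z^d$. For $d=3$ we take $a=\mu+c(\eps)$, where
\begin{equation}\label{eq:ceps}
 c(\eps)=4\lambda\,G^\eps(0)-8\lambda^2\int(G^\eps)^3
\end{equation}
and $G^\eps$ is the kernel of $(1-\Delta)^{-1}$ on $\eps\Z^3$. Lattice fields are
extended to $\R^3$ as constants on the cells centred at the sites.

\begin{theorem}[Collective oscillations]\label{thm:main}
For every $\lambda>0$ there exist $\mu_0$ and $C$ such that the following holds
for all $\mu\ge\mu_0$ and $\omega\ne0$. Equation~\eqref{eq:FHN} has a
renormalised solution, with paths in
$C(\R_+;\cC^{-1/2-\kappa}_{\rm loc}(\R^3))$ for all $\kappa>0$, and there is an
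amplitude $m>0$ satisfying
\begin{equation}\label{eq:amp}
 |\lambda m^2/\mu-1|\le C\mu^{-1/100}\;,
\end{equation}
with the following properties.
\begin{enumerate}
\item The law of the process is invariant under translations in space and under
the time shift by $2\pi/|\omega|$. The law of $\Phi_t$ is the image of the law of
$\Phi_0$ under the rotation of angle $\omega t$.
\item For all $f\in C_c^\infty(\R^3)$, one has $\E\,u_t(f)=m\cos(\omega t)\int f$.
If $f_R=R^{-3}f(\cdot/R)$, then for all $q\ge1$
\[
 \sup_{t\ge0}\;\Bigl\|u_t(f_R)-m\cos(\omega t)\int f\Bigr\|_q
 \le C_{q,f}\,R^{-1/2}\;.
\]
In particular, the law of $\Phi_t$ has minimal period $2\pi/|\omega|$.
\item The law of $\Phi_t$ is not Gaussian.
\item The process is the limit in law, along a sequence $\eps\to0$, of solutions
of~\eqref{eq:lat} on $\eps\Z^3$ with $a=\mu+c(\eps)$.
\end{enumerate}
\end{theorem}

The coefficient $4$ in~\eqref{eq:cdelta} replaces the coefficient $3$ found
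in~\cite{BK}, because $v^2$ now diverges as well. The law of $\Phi_0$ is a
magnetised two-component $\Phi^4_3$ measure. That this model breaks its symmetry
was shown in~\cite{FSS} using results of constructive field theory. We obtain the
lattice estimates that we need, including~\eqref{eq:amp}, without those results.

\subsection{Networks and the role of the dimension}

A law $\nu$ on lattice fields is \emph{tempered} if
$\sup_x\nu(|\Phi(x)|^q)<\infty$ for all $q$. A solution of~\eqref{eq:lat} is
tempered if $\sup_x\E\sup_{t\le T}|\Phi_t(x)|^q<\infty$ for all $q$ and $T$. Each
tempered initial law gives a unique tempered solution (Lemma~\ref{lem:wp}). A
\emph{Gibbs state} is a tempered law such that
\begin{equation}\label{eq:gibbs}
 \nu\bigl(DF(x)\bigr)=\nu\bigl(F\,(-\Delta\Phi+\lambda|\Phi|^2\Phi-a\Phi)(x)\bigr)
\end{equation}
for all sites $x$ and all smooth compactly supported functions $F$ of finitely
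many sites. This is the differential form of the DLR equations. For $d\ge3$, let
$g_d$ be the value at the origin of the Green function of $-\Delta$ on $\Z^d$.

\begin{theorem}[Periodic laws on $\Z^d$]\label{thm:lat}
Let $\eps=1$, and let $\nu_t$ be the law at time $t$ of a tempered solution
of~\eqref{eq:lat}.
\begin{enumerate}
\item If $d\le2$ and $t\mapsto\nu_t$ is periodic, then it is constant.
\item If $d$ is arbitrary and $\nu_0$ is translation invariant, then
$t\mapsto\nu_t$ is periodic if and only if $\nu_0$ is a Gibbs state. In that case
$\nu_t$ is the image of $\nu_0$ under the rotation of angle $\omega t$.
\item If $d\ge3$ and $a>4\lambda g_d$, there is a translation-invariant Gibbs
state $\nu_0$ for which $\E\,u_t(x)=m\cos\omega t$, with
$m^2\ge a/(2\lambda)-2g_d>0$.
\end{enumerate}
\end{theorem}

Part~1 does not assume translation invariance. Part~2 identifies the onset of
homogeneous collective oscillations with the breaking of rotation symmetry in an
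equilibrium model.

\subsection{Vectorial gating variables}

Let now $v$ take values in $\R^n$, let $\omega\in\R^n$, and let $\Omega$ be an
antisymmetric $n\times n$ matrix. We consider
\begin{equation}\label{eq:vect}
 \partial_tu=\Delta u+\mu u-\lambda(u^2+|v|^2)u-\omega\cdot v+\sqrt2\,\xi\;,
 \qquad\partial_tv=u\,\omega+\Omega v\;,
\end{equation}
and we put
\[
 N=n+1\;,\qquad e=(1,0,\dots,0)\in\R^N\;,\qquad
 J=\begin{pmatrix}0&-\omega^{\mathsf T}\\ \omega&\Omega\end{pmatrix}\;.
\]
Renormalised solutions and lattice approximations are defined as before, with the
coefficients $4$ and $8$ in~\eqref{eq:cdelta} and~\eqref{eq:ceps} replaced by
$N+2$ and $2(N+2)$.

\begin{theorem}[Arbitrary waveforms]\label{thm:vect}
There exists $\mu_0=\mu_0(\lambda,n)$ such that for all $\mu\ge\mu_0$, all $J$
and all unit vectors $\theta_0\in\R^N$, equation~\eqref{eq:vect} has a
renormalised solution, invariant in law under spatial translations, with
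\[
 \sup_{t\ge0}\;\Bigl\|\Phi_t(f_R)-m\,e^{tJ}\theta_0\int f\Bigr\|_q
 \le C_{q,f}\,R^{-1/2}\;.
\]
Here $m>0$ satisfies~\eqref{eq:amp}, and $\E\,\Phi_t(f)=m\,e^{tJ}\theta_0\int f$.
The law of $\Phi_t$ is that of $e^{tJ}\Phi_0$. If $e^{TJ}=\mathrm{Id}$, the law of
the process is invariant under the time shift by $T$. The path regularity and
properties 3 and 4 of Theorem~\ref{thm:main} hold as well.
\end{theorem}

The macroscopic voltage is $m\,e\cdot e^{tJ}\theta_0$. Every nonzero real
trigonometric polynomial, with arbitrary frequencies, is a positive multiple of
such a function: write it as $x\cdot e^{tJ'}y$ with $J'$ antisymmetric and block
diagonal, and rotate $x$ to the direction $e$. One thus obtains trains of sharp
spikes, and also quasi-periodic laws that have no period at all.

\begin{remark}
The results have three limitations. The Gibbs structure requires the particular
ratio of the coefficients of $u^3$ and $uv^2$ in~\eqref{eq:FHN}, and an undamped
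gating equation, so the textbook FitzHugh--Nagumo nonlinearity is not covered. In
the continuum we prove existence of solutions, but not uniqueness. Finally, we do
not show that the periodic laws attract other initial conditions.~$\lozenge$
\end{remark}

\section{Gibbs structure of the lattice system}\label{sec:lat}

We work with general $N$ and $J$, except in Section~\ref{ssec:class}. The first
component of $\Phi$ is $\Phi^1=u$.

\subsection{Finite volume}

Let $\Lambda$ be a discrete torus, or a cube with Dirichlet Laplacian. Given a
field $k:\Lambda\to\R^N$, set
\begin{equation}\label{eq:Ht}
 H_t(\Phi)=\frac12\ps\Phi{-\Delta\Phi}
 +\int\Bigl(\frac\lambda4|\Phi|^4-\frac a2|\Phi|^2\Bigr)-\ps{e^{tJ}k}\Phi\;.
\end{equation}
Let $\nu_t$ be the probability measure with density proportional to $e^{-H_t}$,
and let $\cE_t(F)=\nu_t(\|D_uF\|_{L^2}^2)$. Consider the equation
\begin{equation}\label{eq:fin}
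 \mathrm d\Phi=J\Phi\dd t+e\,\bigl[-D_uH_t(\Phi)\dd t+\sqrt2\dd W\bigr]\;.
\end{equation}
For $k=0$ this is the lattice version of~\eqref{eq:vect}. We call a function
$F(\Phi)$ \emph{admissible} if it is smooth and bounded, and each of its
derivatives is bounded by $C\exp(C\|\Phi\|_{L^2}^2)$ for some $C$. Since $H_t$
has quartic growth, such functions can be integrated by parts under $\nu_t$.

\begin{lemma}\label{lem:FK}
Equation~\eqref{eq:fin} does not explode. Let $L_t$ be its generator, let $F$ be
admissible, and let $g_t(\Phi)$ be a smooth complex function whose real part is
bounded above and whose derivatives grow polynomially. Then
\[
 w_t(\phi)=\E\Bigl[F(\Phi_T)\exp\int_t^Tg_r(\Phi_r)\dd r\Bigm|\Phi_t=\phi\Bigr]
\]
is admissible, uniformly in $t\in[0,T]$, and solves $(\partial_t+L_t+g_t)w_t=0$.
\end{lemma}

The proof is in Appendix~\ref{app:wp}. The next result contains the hidden Gibbs
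structure, and a version of the Kipnis--Varadhan estimate~\cite{KV}.

\begin{prop}\label{prop:fin}
Start~\eqref{eq:fin} with the law $\nu_0$.
\begin{enumerate}
\item The law of $\Phi_t$ is $\nu_t$, which is the image of $\nu_0$ under
$e^{tJ}$.
\item Let $g$ be a real polynomial such that
$|\nu_t(gF)|\le\vartheta\,(\cE_t(F)^{1/2}+\|F\|_\infty)$ for all $t$ and all real
admissible $F$. Then for all $\alpha\in\R$,
\[
 \Bigl|1-\E\exp\Bigl(\mathrm i\alpha\int_0^Tg(\Phi_t)\dd t\Bigr)\Bigr|
 \le2\vartheta|\alpha|\,(T+\sqrt T)\;.
\]
\item For all $f:\Lambda\to\R$ and $t<t'$, one has
$\E\exp\int_t^{t'}\ps f{D_uH_r(\Phi_r)}\dd r\le\exp\bigl((t'-t)\|f\|_{L^2}^2\bigr)$.
\end{enumerate}
\end{prop}
\begin{proof}
Since $H_t(\Phi)=H_0(e^{-tJ}\Phi)$, the measure $\nu_t$ is the image of $\nu_0$
under $e^{tJ}$, so that $\partial_t\nu_t(F)=\nu_t(\ps{J\Phi}{DF})$. The remaining
part $\Tr D_u^2-\ps{D_uH_t}{D_u\,\cdot\,}$ of $L_t$ integrates to zero under
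$\nu_t$. Hence $\partial_t\nu_t(F)=\nu_t(L_tF)$, and for $w$ as in
Lemma~\ref{lem:FK},
\begin{equation}\label{eq:FK}
 \frac{\mathrm d}{\mathrm dt}\nu_t(w_t)=-\nu_t(g_tw_t)\;,\qquad
 \frac{\mathrm d}{\mathrm dt}\nu_t(|w_t|^2)
 =2\cE_t(w_t)-2\nu_t(|w_t|^2\operatorname{Re}g_t)\;.
\end{equation}
Taking $g_t=0$ proves part~1. For part~2, take $F=1$ and $g_t=\mathrm i\alpha g$.
Then $|w_t|\le1$, and the second identity gives $\int_0^T\cE_t(w_t)\dd t\le\frac12$.
We conclude by integrating the first identity, applying the assumption to the
real and imaginary parts of $w_t$.

For part~3, take $F=1$ and $g_t=\psi(\ps f{D_uH_t})$, where $\psi(y)\le y$ is a
smooth truncation of the identity that is bounded above. Integration by parts
gives
\[
 \nu_t(g_tw_t^2)\le2\nu_t(w_t\ps f{D_uw_t})\le\cE_t(w_t)+\|f\|_{L^2}^2\nu_t(w_t^2)\;.
\]
By~\eqref{eq:FK}, $\nu_t(w_t^2)\le\exp(2(T-t)\|f\|_{L^2}^2)$. Take $T=t'$, and let
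$\psi$ increase to the identity.
\end{proof}

\subsection{Infinite volume}

\begin{lemma}\label{lem:wp}
For every tempered initial law, the system on $\eps\Z^d$ has a tempered solution,
which is pathwise unique. Consider~\eqref{eq:fin} on cubes or tori increasing to
$\eps\Z^d$, with parameters $a_j\to a$ and fields $k_j$ tending to zero at each
site. Assume that the initial data and the fields, which may be random but are
independent of $W$, have moments bounded uniformly in $j$ and $x$, and that the
initial laws converge. Then the solutions converge in law, jointly with $W$ and
with all local moments, to the tempered solution.
\end{lemma}

This is also proved in Appendix~\ref{app:wp}.

\begin{prop}\label{prop:rot}
If the law of $\Phi_0$ is a Gibbs state, then $\Phi_t$ has the law of
$e^{tJ}\Phi_0$. If $e^{TJ}=\mathrm{Id}$, the law of the process is invariant
under the time shift by $T$.
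\end{prop}
\begin{proof}
Given the values of $\Phi_0$ outside a cube $\Lambda$, its law in $\Lambda$ is
the measure $\nu_0$ defined by~\eqref{eq:Ht}, with
$k(x)=\eps^{-2}\sum_{y\sim x,\,y\notin\Lambda}\Phi_0(y)$. Solve~\eqref{eq:fin} in
$\Lambda$ with this field, and apply Proposition~\ref{prop:fin} conditionally on
the outside. At time $t$, the solution has the law of $e^{tJ}\Phi_0$ restricted
to $\Lambda$. Lemma~\ref{lem:wp} allows us to let $\Lambda$ increase. The last
claim follows from uniqueness.
\end{proof}

\subsection{Magnetised states}

Let $\Lambda$ be a torus of side $L$, with an even number of sites per side. Let
$\nu_{L,h}$ be the measure $\nu_0$ for a constant field $k=h\in\R^N$, and let
$\bar\Phi=L^{-d}\int\Phi$. We use the following form of \emph{Gaussian
domination}~\cite[Section~2]{FSS}, which is valid for any single-site potential:
for all $f:\Lambda\to\R^N$,
\begin{equation}\label{eq:GD}
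 \nu_{L,h}\bigl(e^{\ps f{\Phi-\bar\Phi}}\bigr)
 \le\exp\Bigl(\frac12\ps f{(-\Delta)^{-1}f}\Bigr)\;,
\end{equation}
where $(-\Delta)^{-1}$ vanishes on constants. Its second-order term is the
infrared bound
$\nu_{L,h}(\ps f{\Phi-\bar\Phi}^2)\le\ps f{(-\Delta)^{-1}f}$.

\begin{prop}\label{prop:mag}
Let $d\ge3$, and let the parameter $a_L$ on the torus of side $L$ converge to
$a$. There exist $m\ge0$, $L_j\to\infty$ and $h_j\downarrow0$ such that
$\|\bar\Phi-me\|_q\to0$ under $\nu_{L_j,h_je}$ for all $q$. These measures
converge, with all local moments, to a translation-invariant Gibbs state $\nu$
such that
\begin{equation}\label{eq:GDinf}
 \nu\bigl(e^{\ps f{\Phi-me}}\bigr)\le\exp\Bigl(\frac12\ps f{(-\Delta)^{-1}f}\Bigr)
\end{equation}
for all finitely supported $f$. In particular, $\nu(\Phi(x))=me$.
\end{prop}
\begin{proof}
The functions $\pi_L(h)=L^{-d}\log\nu_{L,0}(e^{L^dh\cdot\bar\Phi})$ are convex
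and radial. They are locally bounded uniformly in $L$, as one sees by dropping
the gradient term in the numerator and restricting to $|\Phi|\le1$ in the
denominator. Along a subsequence they converge to a convex radial function
$\pi(|h|)$. If $\pi$ is differentiable at $h>0$, the exponential Chebyshev
inequality shows that $\bar\Phi\to\pi'(h)e$ in every $L^q$ under $\nu_{L,he}$. We
put $m=\pi'(0+)$, let such $h$ decrease to $0$, and take a diagonal sequence.

Since $d\ge3$, the torus Green function converges to that of $\eps\Z^d$.
Thus~\eqref{eq:GD} bounds all moments of $\Phi(x)$ uniformly in $j$. We extract a
convergent subsequence, and pass to the limit in~\eqref{eq:GD} and in the
integration by parts formula.
\end{proof}

\subsection{Classification of periodic laws}\label{ssec:class}

Here $\eps=1$ and $N=2$. The next proof adapts the entropy method of Holley and
Stroock~\cite{HS}, developed for diffusions by Fritz~\cite{Fr}, to our degenerate
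and irreversible system.

\begin{prop}\label{prop:class}
Assume that the law $\nu_t$ of a tempered solution is periodic, and that either
$d\le2$ or $\nu_0$ is translation invariant. Then $\nu_0$ is a Gibbs state.
\end{prop}
\begin{proof}
Let $\bE$ denote expectation with respect to $(t,\Phi_t)$, where $t$ is uniform
over a period. Put $b=\Delta u+au-\lambda|\Phi|^2u$, and fix a cube $\Lambda$.

We first construct the logarithmic derivative of the marginal in $\Lambda$. Let
$X^\gamma=\Phi_t|_\Lambda+\sqrt\gamma Z$, where $Z$ is an independent standard
Gaussian vector, and let $p_t$ be the density of $X^\gamma$. Gaussian convolution
commutes with rotations, so It\^o's formula gives
\[
 \partial_tp=\Tr D_u^2p-\operatorname{div}_u(b^\gamma p)-\ps{J\phi}{Dp}\;,
 \qquad b^\gamma=\bE[b\,|\,t,X^\gamma=\phi]\;.
\]
We have $|\log p|\le C_\gamma(1+|\phi|^2)$, and each term above is $p$ times a
conditional expectation of a polynomial. We may therefore differentiate
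$\int p\log p$ and integrate by parts. By periodicity,
$\ell^\gamma=D_u\log p_t(X^\gamma)$ satisfies
\begin{equation}\label{eq:score}
 \bE\,\|\ell^\gamma\|_{L^2}^2=\bE\ps b{\ell^\gamma}\;,
\end{equation}
with scalar products taken over $\Lambda$. So $\ell^\gamma$ is bounded in $L^2$.
By the Riesz theorem, there is $\ell(t,\Phi|_\Lambda)\in L^2$ with
$\bE[D_uF]=-\bE[\ell F]$ for all test functions $F(t,\Phi|_\Lambda)$. It follows
that $\ell^\gamma=\bE[\ell\,|\,t,X^\gamma]$, which converges to $\ell$ in $L^2$.
Thus~\eqref{eq:score} becomes $\bE\ps{j^\Lambda}\ell=0$, where
$j^\Lambda=\bE[b\,|\,t,\Phi|_\Lambda]-\ell$.

Let $H_\Lambda$ be the energy with only the bonds inside $\Lambda$. It is
rotation invariant, so It\^o's formula and periodicity give
$\bE\ps{j^\Lambda}{D_uH_\Lambda}=0$. Moreover $b=-D_uH_\Lambda+b^\partial$, where
$b^\partial(x)=\sum_{y\sim x,\,y\notin\Lambda}(u(y)-u(x))$. Combining these facts,
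\begin{equation}\label{eq:flux}
 \bE\,\|j^\Lambda\|_{L^2}^2=\bE\ps{j^\Lambda}{b^\partial}\;.
\end{equation}
The vector $j^\Lambda$ is characterised by $\bE[j^\Lambda F]=\bE[D_uF+bF]$. Hence
$j^\Lambda(x)$ is a conditional expectation of $j^{\Lambda'}(x)$ when
$x\in\Lambda\subset\Lambda'$, and its second moment increases with $\Lambda$.

Let $\Lambda_k=[-k,k]^d$, and let $\alpha_k$ be the sum of
$\bE\,j^{\Lambda_k}(x)^2$ over $x\in\Lambda_k\setminus\Lambda_{k-1}$.
By~\eqref{eq:flux} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:HS}
 \Sigma_k:=\alpha_1+\dots+\alpha_k\le\bE\,\|j^{\Lambda_k}\|_{L^2}^2
 \le C(k^{d-1}\alpha_k)^{1/2}\;.
\end{equation}
If $d\le2$ and $\Sigma_{k-1}>0$, this implies
$\Sigma_{k-1}^{-1}-\Sigma_k^{-1}\ge1/(Ck)$. The harmonic series diverges, so all
$\alpha_k$ vanish, and then all $j^{\Lambda_k}$ vanish by~\eqref{eq:HS}. In the
translation-invariant case, \eqref{eq:HS} gives
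\[
 (k-l)^d\,\bE\,j^{\Lambda_l}(0)^2\le\bE\,\|j^{\Lambda_k}\|_{L^2}^2\le Ck^{d-1}\;,
\]
and letting $k\to\infty$ shows again that all $j^\Lambda$ vanish.

By continuity in time, $\nu_t(D_uF+bF)=0$ for every $t$ and every local test
function $F$. Applying this to the derivatives of $F$, we find
$\partial_t\nu_t(F)=\nu_t(\ps{J\Phi}{DF})$. Hence $\nu_t$ is the image of $\nu_0$
under $e^{tJ}$. Therefore $\nu_0$ satisfies~\eqref{eq:gibbs} in each direction
$e^{-tJ}e$, and these directions span $\R^2$.
\end{proof}

We also need the Mermin--Wagner theorem~\cite{MW}, which has a short proof here.

\begin{lemma}\label{lem:MW}
If $d\le2$, every Gibbs state is rotation invariant.
\end{lemma}
\begin{proof}
For finitely supported $\chi$, the vector field
$\cR_\chi=\sum_x\chi(x)J\Phi(x)\cdot D_x$ is divergence free. Hence
$\nu(\cR_\chi F)=\nu(FU)$, where $U=\cR_\chi H$ is the sum over bonds of
$(\chi(y)-\chi(x))\,J\Phi(x)\cdot\Phi(y)$. Taking $F=U$ gives
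\[
 \nu(U^2)=\sum_{\{x,y\}}(\chi(y)-\chi(x))^2\,\nu\bigl(J\Phi(x)\cdot J\Phi(y)\bigr)\;.
\]
By recurrence of $\Z^d$, this can be made arbitrarily small with $\chi=1$ on any
given finite set. Thus $\nu(\ps{J\Phi}{DF})=0$ for all local $F$.
\end{proof}

\section{Renormalisation}\label{sec:ren}

\subsection{The set-up}

In this section $d=3$, $\eps\le1$, and $\Lambda$ is a torus of side $L\ge10$. Let
$G_\tau$ be the operator $(\tau-\Delta)^{-1}$, identified with its kernel. For
$\delta\in[\eps,1]$, let $\rho$ be the kernel obtained by averaging
$\varrho_\delta$ over lattice cells. For $\delta=0$, let $\rho$ be the identity
kernel. We write $\rho g$ for $\rho*g$, and set
\begin{gather*}
 c_1^\delta=(\rho\rho G_1)(0)\;,\qquad c_2^\delta=\int(\rho G_1)(z)^3\dd z\;,\qquad
 c^\delta=(N+2)(\lambda c_1^\delta-2\lambda^2c_2^\delta)\;,\\
 \cN^\delta(\Phi)=\bigl(\lambda|\rho\Phi|^2-\mu-c^\delta\bigr)\rho\Phi-h\;.
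\end{gather*}
The superscript $\delta$ is omitted when $\delta=0$, and $\cN_u^\delta$ is the
first component of $\cN^\delta$. The field $\Phi$ has the law $\nu=\nu_{L,h}$ with
$a=\mu+c$, so that $DH=-\Delta\Phi+\cN$. Note that $c\to c(\eps)$ as
$L\to\infty$. We write $\cE(F)=\nu(\|D_uF\|_{L^2}^2)$.

Fix $\eta=1/100$ and $q_0=10^4$, and put $\sigma_s=s^{1/4+\eta}$. We assume that
for some $s_0\ge1$,
\begin{equation}\label{eq:ass}
 |h|\le1\;,\qquad|\mu|\le\sigma_{s_0}^2\;,\qquad\|\bar\Phi\|_{q_0}\le\sigma_{s_0}\;.
\end{equation}
All estimates below are for $s\ge s_0$. Their constants depend only on $\lambda$,
$N$ and, when $\delta>0$, on $\varrho$. The main result of the section is the
following.

\begin{prop}[Convergence of the nonlinearity]\label{prop:key}
For every $K$ there is a function $\vartheta$ with $\vartheta(\delta)\to0$ as
$\delta\to0$, independent of $\eps$, $L$ and $h$, with the following property. If
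$|h|\le1$, $|\mu|\le K$, $\|\bar\Phi\|_{q_0}\le K$ and $\delta\in[\eps,1]$, then
for all admissible $F$ and all $f:\Lambda\to\R$,
\[
 \bigl|\nu\bigl(F\,\ps{\cN_u-\cN_u^\delta}f\bigr)\bigr|
 \le\vartheta(\delta)\bigl(\|f\|_{L^1}+\|f\|_{L^2}\bigr)
 \bigl(\cE(F)^{1/2}+\|F\|_\infty\bigr)\;.
\]
\end{prop}

It is essential that no derivative of $F$ with respect to $v$ appears on the
right.

\subsection{Stochastic localisation}

Let $b$ be either $1$ or $1+4\eta$, and let
$\tau_s=\diag(s,s^b,\dots,s^b)$. We observe
\[
 Y_s=\tau_s\Phi+Z_s\;,\qquad s\ge0\;,
\]
where the components $Z^i_s$ are cylindrical Wiener processes evaluated at times
$\tau_s^i$, independent of each other and of $\Phi$. The parameter $s$ is a scale,
unrelated to the time in the SPDE. Let $\E_s$ and $\Cov_s$ be conditional on the
observations up to $s$, and set
\[
 C_s=(\tau_s-\Delta)^{-1}\;,\qquad Q_s=-\dot C_s=\dot\tau_sC_s^2\;,\qquad
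 \varphi_s=C_sY_s\;,\qquad M_s^\delta=\E_s\cN^\delta\;.
\]
The kernels of $C_s$ and $Q_s$ are nonnegative, with $\|C_s\|_{L^1}\lesssim s^{-1}$
and $\|Q_s\|_{L^1}\lesssim s^{-2}$.

The conditional density of $\Phi$ is proportional to
$\exp(-H+\ps{Y_s}\Phi-\frac12\ps\Phi{\tau_s\Phi})$. The gradient of this exponent
is $-C_s^{-1}(\Phi-\varphi_s)-\cN$, so integration by parts yields
\begin{equation}\label{eq:ibp}
 \E_s\Phi=\varphi_s-C_sM_s\;,\qquad
 \Theta_s:=\Cov_s(F,\Phi)=C_s\bigl(\E_sDF-\Cov_s(F,\cN)\bigr)\;.
\end{equation}
The standard filtering equations~\cite[Chapter~8]{LS} state that
$\mathrm dY_s=\dot\tau_s\E_s\Phi\dd s+\dot\tau_s^{1/2}\dd\widehat W_s$ for a
cylindrical Wiener process $\widehat W$ of the observation filtration, and that
$\mathrm d\E_sF=\ps{\dot\tau_s^{1/2}\Theta_s}{\mathrm d\widehat W_s}$.
Consequently,
\begin{equation}\label{eq:flow}
 \mathrm d\varphi_s=-Q_sM_s\dd s+\dot\tau_s^{1/2}C_s\dd\widehat W_s\;,\qquad
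 \int_0^\infty\E\|\dot\tau_s^{1/2}\Theta_s\|_{L^2}^2\dd s\le\|F\|_\infty^2\;.
\end{equation}

\begin{lemma}[A priori bounds]\label{lem:apriori}
For $q\le q_0$, one has $\|\varphi_s^i-\bar\Phi^i\|_q\lesssim(\tau_s^i)^{1/4}$,
and hence $\|\varphi_s\|_q\lesssim\sigma_s$. Furthermore,
\[
 \|\varphi_s(\cdot+z)-\varphi_s\|_q\lesssim\sigma_s\,(s^{b/2}|z|)^{1/4}\;,\qquad
 \|\dot\tau_sC_s(\Phi-\varphi_s)\|_q\lesssim1\;.
\]
In particular, $\|Q_sM_s\|_4\lesssim1$ and
$\|\dot\tau_sC_s\Theta_s\|_4\lesssim\|F\|_\infty$.
\end{lemma}
\begin{proof}
Fix a component and let $\tau=\tau_s^i$. We have
\[
 \varphi-\bar\Phi=\tau G_\tau(\Phi-\bar\Phi)+G_\tau Z\;,\qquad
 G_\tau(\Phi-\varphi)=-G_\tau^2(\Delta\Phi+Z)\;.
\]
Let $\hat k^2$ be the symbol of $-\Delta$, which is comparable to $|k|^2$.
By~\eqref{eq:GD}, the values of these two fields at a point are sub-Gaussian, with
variance parameters at most
\[
 \frac1{L^3}\sum_{k\ne0}\frac{\tau^2}{\hat k^2(\tau+\hat k^2)^2}
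 +\frac1{L^3}\sum_k\frac\tau{(\tau+\hat k^2)^2}\lesssim\tau^{1/2}
 \quad\text{and}\quad
 \frac1{L^3}\sum_k\frac1{(\tau+\hat k^2)^3}\lesssim\tau^{-3/2}\;.
\]
For increments, insert the factor
$|e^{\mathrm ik\cdot z}-1|^2\lesssim(|k||z|)^{1/2}$ in the first two sums. Finally,
$\dot\tau\tau^{-3/4}\lesssim1$, and the last two claims follow
from~\eqref{eq:ibp}.
\end{proof}

\subsection{The truncated flow}

Let $O^\delta=(\lambda|\rho\Phi|^2-\mu-(N+2)\lambda c_1^\delta)\rho\Phi-h$, and
let $V$ be a polynomial with $DV=O$. Denote by $\mathsf E_{s,\varphi}$ and
$\mathsf{Cov}_{s,\varphi}$ the expectation and covariance for the Gaussian law of
mean $\varphi$ and covariance $C_s$. We approximate $M_s^\delta$ by
$P_s^\delta(\varphi_s)$, where $P_s^\delta=A_s^\delta+B_s^\delta$ and
\[
 A_s^\delta(\varphi)=\mathsf E_{s,\varphi}O^\delta\;,\qquad
 B_s^\delta(\varphi)=2(N+2)\lambda^2c_2^\delta\,\rho\varphi
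 -\mathsf{Cov}_{s,\varphi}(O^\delta,V)\;.
\]
The operator $\cL=\partial_s+\frac12\Tr(Q_sD^2)$ annihilates Gaussian
expectations, and $D\mathsf E_{s,\varphi}V=A_s$. By the product rule,
\begin{equation}\label{eq:LP}
 \cL A_s^\delta=0\;,\qquad\cL B_s^\delta=DA_s^\delta\,Q_sA_s\;.
\end{equation}
These polynomials are explicit. We have $A_s^\delta(\varphi)(x)=p^\delta(\rho\varphi(x))$,
where
\begin{equation}\label{eq:A}
 p_i^\delta(y)=\bigl(\lambda|y|^2-\mu-\lambda d_i^\delta\bigr)y^i-h^i\;,\qquad
 d_i^\delta=\sum_j\bigl(1+2\cdot\mathbf 1_{i=j}\bigr)
 \int_1^{\tau_s^j}\|\rho G_r\|_{L^2}^2\dd r\;.
\end{equation}
With $K_i=\rho G_{\tau_s^i}$, Wick's formula gives
\begin{equation}\label{eq:B}
\begin{split}
 B_s^\delta(\varphi)(x)=S_s^\delta\varphi(x)
 &-\sum_i\int\partial_ip^\delta(\rho\varphi(x))\,K_i(x-y)\,p_i(\varphi(y))\dd y\\
 &-\frac12\sum_{i,j}\int\partial_{ij}p^\delta(\rho\varphi(x))\,
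 K_i(x-y)K_j(x-y)\,\partial_jp_i(\varphi(y))\dd y\;.
\end{split}
\end{equation}
Here $S_s^\delta$ is deterministic, and acts on the $i$th component by
\begin{equation}\label{eq:S}
 g\mapsto\lambda^2\bigl(2(N+2)c_2^\delta\,\rho g-\Sigma_i*g\bigr)\;,\qquad
 \Sigma_i(z)=4K_i(z)^3+2K_i(z)\sum_jK_j(z)^2\;.
\end{equation}
The logarithmic divergences of the two terms in~\eqref{eq:S} cancel.

From now on, all polynomials are evaluated at $\varphi_s$. For a random kernel
$\Gamma(x,y)$ with translation-invariant law, let $\gamma(x-y)$ be the
$L^{q_0/4}(\mathbb P)$-norm of $\Gamma(x,y)$, and let $\tn\Gamma=\int\gamma$.

\begin{lemma}\label{lem:bounds}
One has $\|A_s^\delta\|_4\lesssim\sigma_s^3$,
$\|B_s^\delta\|_4\lesssim\sigma_s^5/s$, and
\[
 \tn{DA_s^\delta}\lesssim\sigma_s^2\;,\qquad
 \tn{DB_s^\delta-S_s^\delta}\lesssim\sigma_s^4/s\;,\qquad
 \|S_s^\delta C_s\|_{L^1}\lesssim s^{-1}\log(2s)\;.
\]
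For fixed $s$, $\|P_s^\delta-P_s\|_2\to0$ as $\delta\to0$, uniformly in
$\eps\le\delta$, in $L$, and in the parameters allowed by~\eqref{eq:ass}.
\end{lemma}

The proof is in Appendix~\ref{app:bounds}. We write
$DP_s^\delta=\Gamma_s^\delta+S_s^\delta$, so that
$\tn{\Gamma_s^\delta}\lesssim\sigma_s^2$.

The kernel $\Gamma_s^\delta$ is unbounded, so H\"older's inequality would lose
moments in a Gronwall argument. We avoid this by splitting $\Gamma(x,y)$
according to whether its modulus exceeds $s^{\eta/2}\gamma(x-y)$. By Markov's
inequality, the large part has $L^4(\mathbb P)$-norm at most
$s^{-(\eta/2)(q_0/16-1)}\gamma(x-y)\le s^{-3}\gamma(x-y)$. Hence, for any random
field $g$,
\begin{equation}\label{eq:trunc}
 \|(\Gamma g)(x)\|_{L^2(\mathbb P)}
 \le s^{\eta/2}\int\gamma(x-y)\|g(y)\|_{L^2(\mathbb P)}\dd y
 +s^{-3}\tn\Gamma\,\|g\|_4\;.
\end{equation}
The last term only requires the rough bounds of Lemma~\ref{lem:apriori}.

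\begin{prop}[Remainder estimate]\label{prop:rem}
One has
\begin{equation}\label{eq:rep}
 \cN^\delta=P_s^\delta+\int_s^\infty DP_r^\delta\,\dot\tau_r^{1/2}C_r\dd\widehat W_r
 -\int_s^\infty E_r^\delta\dd r
\end{equation}
with $\|E_r^\delta\|_2\lesssim r^{-7/6}$. In particular,
$\|M_s^\delta-P_s^\delta\|_2\lesssim s^{-1/6}$.
\end{prop}
\begin{proof}
Let $R_s=M_s-P_s$. On a fixed finite lattice, $\varphi_s\to\Phi$ and
$P_s^\delta\to\cN^\delta$ in every $L^q$ as $s\to\infty$, and $\|R_s\|_2$ is
bounded. It\^o's formula, \eqref{eq:flow} and~\eqref{eq:LP} give~\eqref{eq:rep}
with
\[
 E_s^\delta=DA_s^\delta\,Q_sB_s+DB_s^\delta\,Q_sP_s+DP_s^\delta\,Q_sR_s\;.
\]
By Lemma~\ref{lem:bounds}, the first two terms have norm
$\lesssim\sigma_s^7s^{-3}\le s^{-7/6}$. For the third, note that
$\|S_s^\delta Q_s\|_{L^1}\lesssim s^{-2}\log(2s)$, and that
$\|Q_sR_s\|_4\le\|Q_sM_s\|_4+\|Q_sP_s\|_4\lesssim1$. We apply~\eqref{eq:trunc} to
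$\Gamma_s^\delta$ and $g=Q_sR_s$. Since $s^{\eta/2}\sigma_s^2s^{-2}\le s^{-4/3}$,
we obtain
\begin{equation}\label{eq:E}
 \|E_s^\delta\|_2\lesssim s^{-7/6}+s^{-4/3}\|R_s\|_2\;.
\end{equation}
For $\delta=0$, \eqref{eq:rep} implies $R_s=-\E_s\int_s^\infty E_r\dd r$. As
$s^{-4/3}$ is integrable, the backward Gronwall inequality gives
$\|R_s\|_2\lesssim s^{-1/6}$. Inserting this in~\eqref{eq:E} proves the claims
for all $\delta$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}

Take $b=1+4\eta$ and $s_0=(1+K)^4$. For a random field $g$, define
\[
 [g]=\sup\Bigl\{\int|f(x)|\,\|g(x)\|_{L^2(\mathbb P)}\dd x\;:\;
 \|f\|_{L^1}+\|f\|_{L^2}\le1\Bigr\}\;.
\]
This norm is at most $\|g\|_2$, and at most $(\E\|g\|_{L^2}^2)^{1/2}$.
Conditional expectations contract it, and convolution with a kernel increases it
at most by the $L^1$-norm of that kernel. Thus~\eqref{eq:trunc} implies
\begin{equation}\label{eq:trunc2}
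 [\Gamma g]\le\tn\Gamma\,\bigl(s^{\eta/2}[g]+s^{-3}\|g\|_4\bigr)\;.
\end{equation}
By homogeneity, assume $\cE(F)^{1/2}+\|F\|_\infty\le1$. Let
$\chi_s^\delta=\Cov_s(F,\cN_u^\delta)$. Computing the bracket of $\E_rF$ with the
martingale in~\eqref{eq:rep}, we find
\begin{equation}\label{eq:chi}
 \chi_s^\delta=\E_s\int_s^\infty\sum_{j=1}^N(DP_r^\delta)_{1j}\,g_r^j\dd r
 -\Cov_s\Bigl(F,\int_s^\infty e\cdot E_r^\delta\dd r\Bigr)\;,
 \qquad g_r=\dot\tau_rC_r\Theta_r\;.
\end{equation}
The last term has norm $\lesssim s^{-1/6}$, and $\|g_r\|_4\lesssim1$ by
Lemma~\ref{lem:apriori}.

For $j=1$ we integrate by parts. By~\eqref{eq:ibp},
$g_r^1=G_r^2(\E_rD_uF-\chi_r)$, and $[\E_rD_uF]\le1$. Therefore~\eqref{eq:trunc2}
and Lemma~\ref{lem:bounds} give
\[
 [(DP_r^\delta)_{11}\,g_r^1]\lesssim r^{-4/3}\bigl(1+[\chi_r]\bigr)\;.
\]

For $j\ge2$ we use that $v$ is revealed faster than $u$. The operator
$S_r^\delta$ is diagonal, and the kernel of $(DA_r^\delta)_{1j}$ is
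$2\lambda\,\rho\varphi_r^1(x)\,\rho\varphi_r^j(x)\,\rho(x-y)$. Since
$\|\varphi_r^1\|_{q_0}\lesssim r^{1/4}$, we have
\[
 \tn{(DP_r^\delta)_{1j}}\lesssim r^{1/4}\sigma_r+\sigma_r^4/r\lesssim r^{1/2+\eta}\;.
\]
Put $\beta_r^2=\E\|\dot\tau_r^{1/2}\Theta_r\|_{L^2}^2$. Then
$[g_r^j]\le(\dot\tau_r^j)^{1/2}(\tau_r^j)^{-1}\beta_r\lesssim r^{-1-2\eta}\beta_r$,
and~\eqref{eq:trunc2} gives
\[
 [(DP_r^\delta)_{1j}\,g_r^j]\lesssim r^{-(1+\eta)/2}\beta_r+r^{-2}\;.
\]
By~\eqref{eq:flow}, $\int\beta_r^2\dd r\le1$. So the integral of the last display
over $[s,\infty)$ is $\lesssim s^{-\eta/2}$.

Altogether, \eqref{eq:chi} yields
\[
 [\chi_s^\delta]\lesssim s^{-\eta/2}+\int_s^\infty r^{-4/3}[\chi_r]\dd r\;.
\]
On a fixed finite lattice, $[\chi_r]$ is bounded. Gronwall's inequality for
$\delta=0$, followed by substitution, gives $[\chi_s^\delta]\lesssim s^{-\eta/2}$
for all $\delta$. Finally,
\[
 \nu\bigl(F\,\ps{\cN_u-\cN_u^\delta}f\bigr)
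 =\E\ps{\chi_s-\chi_s^\delta}f+\E\bigl[F\,\ps{e\cdot(M_s-M_s^\delta)}f\bigr]\;.
\]
By Proposition~\ref{prop:rem}, this is at most
$C(s^{-\eta/2}+\|P_s-P_s^\delta\|_2)(\|f\|_{L^1}+\|f\|_{L^2})$. We optimise over
$s\ge s_0$ and use the last statement of Lemma~\ref{lem:bounds}.\qed

\subsection{The amplitude}

Let $m_\eps$ be the number given by Proposition~\ref{prop:mag} on $\eps\Z^3$,
with $a_L=\mu+c$.

\begin{prop}\label{prop:amp}
There exist $\mu_0$ and $C$, depending only on $\lambda$ and $N$, such that
$|\lambda m_\eps^2/\mu-1|\le C\mu^{-1/100}$ whenever $\mu\ge\mu_0$ and
$\eps\le1/\mu$.
\end{prop}
\begin{proof}
We take $b=1$ and $\delta=0$, write $m=m_\eps$, and work under the measures
$\nu_{L_j,h_je}$ with $j$ large. In~\eqref{eq:A} we then have
$0\le d_i\lesssim s^{1/2}$.

We first prove a lower bound. Let $s=(\gamma\mu)^2$, where $\gamma\le1$ is a
constant to be chosen, and suppose that $m\le s^{1/4}$. For large $\mu$,
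\eqref{eq:ass} holds with $s_0=s$, and $\|\varphi_s\|_{q_0}\lesssim s^{1/4}$.
Integration by parts and the infrared bound give, at any site,
\[
 \E[\varphi_s^1M_s^1]=\nu\bigl((sG_su)\,\cN_u\bigr)
 =sG_s(0)-\nu\bigl((sG_su)(-\Delta u)\bigr)\ge0\;.
\]
On the other hand, by~\eqref{eq:A}, Lemma~\ref{lem:bounds} and
Proposition~\ref{prop:rem},
\[
 \E[\varphi_s^1M_s^1]\le Cs-\mu\,\E[(\varphi_s^1)^2]\;.
\]
The observation noise alone contributes $s\|G_s\|_{L^2}^2$ to
$\E[(\varphi_s^1)^2]$. This is $\gtrsim s^{1/2}$, because $\eps\le s^{-1/2}$.
Hence $\mu\le C's^{1/2}=C'\gamma\mu$, which is false if $\gamma<1/C'$. We conclude
that $m\ge\sqrt{\gamma\mu}$.

Next let $K=\max\{m,\sqrt\mu\}$, and define $s$ by $\sigma_s=2K$. Again
\eqref{eq:ass} holds with $s_0=s$. Integration by parts and translation
invariance give $\E M_s=\nu(\cN)=0$. Therefore
$|\E A_s|\lesssim\sigma_s^5/s\lesssim K^2$. By Lemma~\ref{lem:apriori},
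$\|\varphi_s-me\|_4\lesssim s^{1/4}\lesssim K^{1-3\eta}$. Expanding~\eqref{eq:A}
around $me$, we obtain the approximate equation of state
\[
 |\lambda m^3-\mu m|\lesssim K^{3-3\eta}\;.
\]
For large $\mu$, this first implies $m\lesssim\sqrt\mu$. Dividing by
$\mu m\gtrsim\mu^{3/2}$ then gives the result.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:lat}]
Part~2 follows from Propositions~\ref{prop:rot} and~\ref{prop:class}. Adding
Lemma~\ref{lem:MW} gives part~1. For part~3, integration by parts on the torus
yields
\[
 0\le\nu_{L,h}\Bigl(\Bigl|\int DH\Bigr|^2\Bigr)
 =L^d\,\nu_{L,h}\bigl(4\lambda|\Phi(0)|^2-2a\bigr)\;.
\]
The state $\nu$ of Proposition~\ref{prop:mag} therefore satisfies
$\nu(|\Phi(0)|^2)\ge a/(2\lambda)$. By~\eqref{eq:GDinf}, it also satisfies
$\nu(|\Phi(0)|^2)\le m^2+2g_d$. We conclude with Proposition~\ref{prop:rot}.
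\end{proof}

Theorem~\ref{thm:main} is the case $n=1$, $\theta_0=e$ of
Theorem~\ref{thm:vect}, so it remains to prove the latter.

\begin{proof}[Proof of Theorem~\ref{thm:vect}]
Take $\mu_0$ so large that the bound in Proposition~\ref{prop:amp} is at most
$\frac12$. By rotation invariance of the energy, Proposition~\ref{prop:mag} holds
with $\theta_0$ in place of $e$. For $\eps\le1/\mu$, let $\Phi^\eps$ be the
tempered solution with $a=\mu+c(\eps)$, started from the resulting Gibbs state.
By Lemma~\ref{lem:wp}, it is the limit of the solutions of~\eqref{eq:fin} on the
tori of side $L_j$, with $k=h_j\theta_0$, started from $\nu_{L_j,h_j\theta_0}$.
Pairing $\Phi^\eps$ with a test function $f$ amounts to using the cell averages of
$f$ on the lattice, and this does not increase $L^p$-norms.

\smallskip\noindent\emph{Step 1: tightness.}
Proposition~\ref{prop:rot}, \eqref{eq:GDinf} and the discrete Sobolev inequality
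give
\begin{equation}\label{eq:static}
 \Bigl\|\Phi_t^\eps(f)-m_\eps e^{tJ}\theta_0\int f\Bigr\|_q
 \le C_q\|f\|_{L^{6/5}}\;,
\end{equation}
uniformly in $t$ and $\eps$. On the tori, an increment of $\Phi_t(f)$ consists of
the integral of $J\Phi_r(f)$, a Gaussian variable, and the integral of
$\ps f{D_uH_r}$. The last one is sub-Gaussian by part~3 of
Proposition~\ref{prop:fin}. Letting $j\to\infty$, we find for $|t-t'|\le1$
\[
 \|\Phi_t^\eps(f)-\Phi_{t'}^\eps(f)\|_q
 \le C_q|t-t'|^{1/2}\bigl(\|f\|_{L^1}+\|f\|_{L^2}\bigr)\;,
\]
where $C_q$ depends also on $\mu$ and $J$. For a test function rescaled to size
$\ell\le1$, the two bounds give an increment of order
$\min\{\ell^{-1/2},|t-t'|^{1/2}\ell^{-3/2}\}\le|t-t'|^{\kappa/2}\ell^{-1/2-\kappa}$.
Kolmogorov's criterion in local Besov spaces~\cite{FM} then gives tightness in
$C(\R_+;\cC_{\rm loc}^{-1/2-\kappa})$ for every $\kappa>0$.

Along a sequence $\eps\to0$, $m_\eps$ converges to some $m$
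satisfying~\eqref{eq:amp}, and $\Phi^\eps$ converges in law, jointly with its
noise, to a pair $(\Phi,W)$. Independence of the noise increments from the past
is preserved, so $W$ is a cylindrical Wiener process for the filtration of the
pair. The invariance under $\eps\Z^3$ becomes invariance under $\R^3$. The
conclusions of Proposition~\ref{prop:rot}, the formula for the mean
and~\eqref{eq:static} pass to the limit. Since
$\|f_R\|_{L^{6/5}}=R^{-1/2}\|f\|_{L^{6/5}}$, we obtain the claimed bound on
spatial averages.

\smallskip\noindent\emph{Step 2: the equation.}
The equation for $v$ is linear and passes to the limit. For the voltage, fix
$\varrho$, $f$, $t$ and $\delta$. On the tori, \eqref{eq:fin} gives
\begin{multline*}
 X:=u_t(f)-u_0(f)-\int_0^t\bigl[u_r(\Delta f)-\omega\cdot v_r(f)
 -\ps{\cN_u^\delta(\Phi_r)}f\bigr]\dd r-\sqrt2\,W_t(f)\\
 =-\int_0^t\ps{\cN_u(\Phi_r)-\cN_u^\delta(\Phi_r)}f\dd r\;.
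\end{multline*}
At time $r$ the law is $\nu_{L_j,h}$ with $h=h_je^{rJ}\theta_0$. By
Proposition~\ref{prop:amp}, the assumptions of Proposition~\ref{prop:key} hold for
large $j$, with a constant $K$ independent of $\eps$ and $r$. Part~2 of
Proposition~\ref{prop:fin} therefore yields
\begin{equation}\label{eq:char}
 |1-\E\,e^{\mathrm i\alpha X}|\le C_{f,t}\,|\alpha|\,\vartheta(\delta)\;.
\end{equation}
We let $j\to\infty$ and then $\eps\to0$, at fixed $\delta$. The field $h$
disappears, and $c^\delta\to c_\delta$, because $\rho G_1$ converges to
$\varrho_\delta*G$ in $L^2\cap L^\infty$. At lattice sites, $\rho\Phi^\eps$ equals
$\varrho_\delta*\Phi^\eps$. So $\ps{\cN_u^\delta}f$ is a Riemann sum for a
continuous functional of the path, and $X$ converges in law to the corresponding
expression $X_\delta$ for $(\Phi,W)$. By~\eqref{eq:char}, $X_\delta\to0$ in
probability as $\delta\to0$. This is the equation in Definition~\ref{def:sol}.

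\smallskip\noindent\emph{Step 3: the law is not Gaussian.}
It suffices to consider $t=0$. Let $f\ne0$ and $g$ be test functions, let
$U=u_0(f)$, and let $\psi$ be smooth and bounded with bounded derivatives. We
integrate by parts on the tori, apply Proposition~\ref{prop:key} to $F=\psi(U)$,
and pass to the limit using~\eqref{eq:static}. This gives
\begin{equation}\label{eq:DS}
 \ps fg\,\E\psi'(U)=\lim_{\delta\to0}
 \E\bigl[\psi(U)\bigl(-u_0(\Delta g)+\ps{\cN_\delta(\Phi_0)}g\bigr)\bigr]\;.
\end{equation}
If $U$ were constant, the choice $\psi(U)=0$, $\psi'(U)=1$, $g=f$ would
contradict~\eqref{eq:DS}. So $\Var U>0$. Suppose that $\Phi_0$ is Gaussian, and
choose $\psi$ with $\E\psi^{(k)}(U)=0$ for $k=0,1,2$ and $\E\psi'''(U)=1$. By
translation invariance, $\zeta(x)=\Cov(U,\Phi_0(x))$ is a smooth function.
Gaussian integration by parts turns~\eqref{eq:DS} into
$0=\lambda\int g\,|\zeta|^2\zeta^1$ for all $g$. Hence $\zeta^1=0$, which
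contradicts $\Var U=\int f\zeta^1>0$.
\end{proof}

\appendix

\section{Proof of Lemmas~\ref{lem:FK} and~\ref{lem:wp}}\label{app:wp}

\emph{Lemma~\ref{lem:FK}.} The rotation preserves $\|\Phi\|_{L^2}$, and
$\ps u{D_uH_t}\ge\lambda\|u\|_{L^4}^4-C\|u\|_{L^2}^2-C$. By It\^o's formula,
\[
 \exp\Bigl(\|\Phi_t\|_{L^2}^2+\int_0^t\bigl(\lambda\|u_r\|_{L^4}^4-C\bigr)\dd r\Bigr)
\]
is a local supermartingale if $C$ is large. So there is no explosion, and
$\int_0^T\|u_r\|_{L^\infty}^2\dd r$ has exponential moments of every order,
bounded by a multiple of $\exp\|\Phi_0\|_{L^2}^2$. At each site, the Jacobian of
the cubic term defines the quadratic form
\[
 (y,y')\mapsto-\lambda\bigl[(3u^2+|v|^2)y^2+2uy\,v\cdot y'\bigr]\le\lambda u^2|y'|^2\;.
\]
The propagator of the linearised equation is thus bounded by
$\exp\int(C+\lambda\|u_r\|_{L^\infty}^2)\dd r$. Higher derivatives of the flow
solve the same linear equation, with polynomial sources. Hence all derivatives of
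the flow with respect to the initial condition have moments bounded by
$C\exp(C\|\Phi_0\|_{L^2}^2)$. We can differentiate $w_t$ under the expectation,
and the Markov property gives the backward equation.\qed

\medskip\noindent
\emph{Lemma~\ref{lem:wp}.} In It\^o's formula for $|\Phi(x)|^q$, with $q$ even,
the rotation does not contribute and the cubic term is nonpositive. Therefore
\[
 \frac{\mathrm d}{\mathrm dt}\E|\Phi_t(x)|^q
 \le C\Bigl(1+\E|k(x)|^q+\sup_y\E|\Phi_t(y)|^q\Bigr)\;.
\]
The Gronwall and Burkholder--Davis--Gundy inequalities bound
$\E\sup_{t\le T}|\Phi_t(x)|^q$ uniformly in $x$ and in the volume. The
approximations are thus tight, and every limit is a tempered solution. By the
Yamada--Watanabe theorem, it remains to prove pathwise uniqueness.

By the Borel--Cantelli lemma, two tempered solutions with the same data almost
surely satisfy $\sup_{t\le T}|\Phi_t(x)|^2\le K(1+|x|)$ for some random $K$. Let
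$\beta_l(t)$ be the maximum of their difference over the sites within $l$ steps
of the origin. For $l<k$,
\[
 \beta_l(t)\le\int_0^t\bigl(K'k\,\beta_l(r)+C\beta_{l+1}(r)\bigr)\dd r\;,
\]
with a random $K'$ independent of $k$. Gronwall's inequality and iteration in $l$
give
\[
 \beta_l(t)\le e^{K'kT}\,\frac{(CT)^{k-l}}{(k-l)!}\,\sup_{r\le T}\beta_k(r)\;.
\]
The supremum is of order $\sqrt k$, so the right-hand side tends to $0$ as
$k\to\infty$.\qed

\section{Proof of Lemma~\ref{lem:bounds}}\label{app:bounds}

For $\tau\ge1$, the kernel $G_\tau$ is nonnegative, and
$\partial_\tau G_\tau=-G_\tau*G_\tau$. Uniformly in $\eps\le1$ and $L\ge10$,
\begin{gather}
 \|G_\tau\|_{L^1}=\tau^{-1}\;,\qquad\|G_\tau\|_{L^2}^2\lesssim\tau^{-1/2}\;,\qquad
 G_1(z)\lesssim(|z|+\eps)^{-1}\;,\label{eq:K1}\\
 \|G_\tau(\cdot+z)-G_\tau\|_{L^1}\lesssim\tau^{-1/2}|z|\;,\qquad
 \|G_\tau(\cdot+z)-G_\tau\|_{L^2}\lesssim|z|^{1/4}\;.\label{eq:K2}
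\end{gather}
The $L^2$ bounds follow from Parseval's identity. The others follow from
$G_\tau=\int_0^\infty e^{-\tau r}e^{r\Delta}\dd r$ and the usual estimates on the
heat kernel of the simple random walk. The kernel $\rho$ has mass $1$ and is
supported in $|z|\le2\delta$. For $\delta>0$ it is bounded by $C\delta^{-3}$.
Consequently,
\begin{equation}\label{eq:K3}
 \|K_i\|_{L^1}\le s^{-1}\;,\qquad\|K_i\|_{L^2}^2\lesssim s^{-1/2}\;,\qquad
 K_i(z)\lesssim(|z|+\delta+\eps)^{-1}\;.
\end{equation}

\emph{The regular terms.} By~\eqref{eq:K1},
$d_i^\delta\lesssim s^{b/2}\le\sigma_s^2$. By Lemma~\ref{lem:apriori}
and~\eqref{eq:ass}, the $k$th derivatives of $p^\delta$, evaluated at
$\rho\varphi_s$ or $\varphi_s$, have size $\sigma_s^{3-k}$. This gives the bounds
on $A_s^\delta$ and $DA_s^\delta$. By~\eqref{eq:K3} and H\"older's inequality, the
two integrals in~\eqref{eq:B} have sizes $\sigma_s^5/s$ and
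$\sigma_s^3s^{-1/2}\le\sigma_s^5/s$. Differentiating with respect to $\varphi$
removes one factor $\sigma_s$, and leaves a kernel of degree at most $4$ in
$\varphi_s$. This gives the bound on $DB_s^\delta-S_s^\delta$.

\emph{The operator $S_s^\delta$.} Its $i$th component maps $g$ to $\lambda^2$
times
\begin{equation}\label{eq:split}
 \kappa_i\,\rho g(x)+\int\Sigma_i(z)\bigl(\rho g(x)-g(x-z)\bigr)\dd z\;,\qquad
 \kappa_i=2(N+2)c_2^\delta-\int\Sigma_i\;.
\end{equation}
Since $G_\tau$ decreases with $\tau$,
\[
 0\le\kappa_i\lesssim\int\bigl((\rho G_1)(z)^3-(\rho G_{s^b})(z)^3\bigr)\dd z
 \le3\int_1^{s^b}\|G_r\|_{L^2}^4\dd r\lesssim\log(2s)\;.
\]
Moreover,
\[
 \int\Sigma_i(z)\min\bigl\{1,\bigl(s^{b/2}(|z|+\delta)\bigr)^{1/4}\bigr\}\dd z
 \lesssim\log(2s)\;.
\]
Indeed, where $|z|+\delta\le1$ we use $\Sigma_i(z)\lesssim(|z|+\delta+\eps)^{-3}$.
Elsewhere we use $\Sigma_i\lesssim K_1^2$, which has bounded integral.

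Now let $\|\cdot\|$ be a translation-invariant norm. If $\|g\|\le1$ and
$\|g(\cdot+z)-g\|\le(s^{b/2}|z|)^{1/4}$ for all $z$, the last two estimates show
that~\eqref{eq:split} has norm $\lesssim\log(2s)$. We apply this to $\varphi_s$ in
the norm $\|\cdot\|_4$, using Lemma~\ref{lem:apriori}, and to $G_{\tau_s^i}$ in
$L^1$, using~\eqref{eq:K2}. We obtain
\[
 \|S_s^\delta\varphi_s\|_4\lesssim\sigma_s\log(2s)\lesssim\sigma_s^5/s\;,\qquad
 \|S_s^\delta C_s\|_{L^1}\lesssim s^{-1}\log(2s)\;.
\]

\emph{The limit $\delta\to0$.} Fix $s$. By~\eqref{eq:K2}, $\rho G_r-G_r\to0$ in
$L^1\cap L^2$, and hence $\rho(G_r*G_r)-G_r*G_r\to0$ in $L^\infty$, uniformly for
$r\in[1,s^b]$. By Lemma~\ref{lem:apriori}, $\|\rho\varphi_s-\varphi_s\|_{q_0}\to0$.
Therefore $d_i^\delta$, $A_s^\delta$ and the two integrals in~\eqref{eq:B} differ
from their values for $\delta=0$ by quantities tending to zero. The same holds
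for $\kappa_i$. Indeed, it is a telescoping sum of integrals of products of two
kernels $\rho G_\tau$ and one kernel
$\rho(G_1-G_{\tau'})=\int_1^{\tau'}\rho(G_r*G_r)\dd r$.

It remains to treat the integral in~\eqref{eq:split}, with $g=\varphi_s^i$. For
$\ell>0$, the region $|z|\le\ell$ contributes at most $C_s(\ell+\delta)^{1/4}$,
for the kernel $\rho$ as well as for the identity kernel; here $C_s$ denotes a
constant depending on $s$. On $|z|>\ell$, the kernels $K_i$ are bounded by
$C/\ell$. So the difference between the two versions of $\Sigma_i$ tends to zero
in $L^1$ on that region. We let $\delta\to0$ and then $\ell\to0$. All these
estimates are uniform in $\eps\le\delta$, in $L$, and in the parameters allowed
by~\eqref{eq:ass}.\qed

\end{document}
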